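# The stable symplectic category by one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of Kitchloo's stable symplectic category and prove its main properties. A morphism from $M$ to $N$ is a field of stable linear symplectic reductions on $M$, and morphisms compose by composing linear maps. The category involves no choices, is strictly associative, and has strict identities at compact manifolds.

## 1. The theorem

Manifolds have no boundary, and $\overline M$ denotes $M$ with the opposite symplectic form. For a symplectic manifold $X$, the stable Lagrangian Grassmannian bundle $\mathcal G(X)$ is the homotopy pullback of
$$X\xrightarrow{TX}\mathbb Z\times BU\longleftarrow \mathbb Z\times BO .$$
It carries a virtual real bundle $\zeta$ with $\zeta\otimes\mathbb C\cong TX$. Let $\Omega(X)$ be the Thom spectrum $\mathcal G(X)^{-\zeta}$, and put $\Omega=\Omega(*)$. A Lagrangian immersion of a closed manifold $L$ in $X$ has a Pontryagin–Thom class $[L]\in\pi_0\Omega(X)$.

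Kitchloo [K] defines a composition
$$\Omega(\overline M\times N)\wedge\Omega(\overline N\times P)\to\Omega(\overline M\times P).$$
One takes the external product, collapses onto a tube around the diagonal of $N\times\overline N$, subtracts the diagonal Lagrangian from $\zeta$, and forgets the point of $N$.

The main result of [K] is that this extends Weinstein's partially defined composition to an $A_\infty$-category, in which compact objects satisfy duality. It is spread over §§3–8 of [K]; the duality statement is Theorem 4.4. We prove it in the following strict form. Throughout, $\wedge_\Omega$ and $\operatorname{Hom}_\Omega$ are derived.

**Theorem.** *The spectrum $\Omega$ is modelled by a commutative orthogonal ring spectrum. There is a strictly associative, non-unital category $\mathcal S$, enriched in $\Omega$-modules, whose objects are all symplectic manifolds and which has the following properties.*

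**(a)** *There are equivalences of $\Omega$-modules*
$$\Omega(\overline M)\wedge_\Omega\Omega(N)\xrightarrow{\ \times\ }\Omega(\overline M\times N)\xrightarrow{\ \kappa\ }\mathcal S(M,N),$$
*and $\kappa$ carries Kitchloo's composition to that of $\mathcal S$. In particular*
$$\mathcal S(*,\overline M\times N)\simeq\mathcal S(M\times\overline N,*)\simeq\mathcal S(\overline N,\overline M)\simeq\mathcal S(M,N).$$

**(b)** *A compact $M$ has a strict identity $1_M$, and composition induces equivalences*
$$\mathcal S(M,N)\simeq\operatorname{Hom}_\Omega(\Omega(M),\Omega(N))$$
*compatible with composition. So $\Omega(\overline M)$ is dual to $\Omega(M)$, and $\mathcal S(M,M)\simeq\operatorname{End}_\Omega\Omega(M)$ as $A_\infty$-rings.*

**(c)** *If closed immersed Lagrangians $L_1\to\overline M\times N$ and $L_2\to\overline N\times P$ are transverse over $N$, then $\kappa[L_2]\circ\kappa[L_1]=\kappa[L_1\times_NL_2]$. The same holds for longer transverse strings.*

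**(d)** *For every $M$, the map $M^{-TM}\to\mathcal S(M,M)$ induced by the diagonal is modelled by a strictly multiplicative map. For compact $M$, we have $\kappa[\Delta]=[1_M]$.*

**(e)** *For compact $M$, the map sending a symplectomorphism to its graph deloops to $B\mathrm{Symp}(M)\to BGL_1\mathcal S(M,M)$.*

*The same holds for the oriented and metaplectic variants.*

**Previous work.** The only earlier proof I know is Kitchloo's. It first builds the homotopy category from collapse maps, a construction repeated in [KM, §2]. To obtain coherence, it then rebuilds the category using parametrized $S$-modules, the linear isometries operad, extended frame bundles and spaces of tubular radii [K, §§6–7]. That model has no strict identities. Remark 7.4 of [K] suggests that further choices would provide them.

The geometric meaning of the individual Thom spectra comes from the $h$-principle and from work of Eliashberg, Audin and Ayala; see [Ay, RF]. We neither use nor reprove it. By (a), it applies unchanged to our morphism spectra.

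**What is new.** Formula (1) below replaces both of Kitchloo's constructions. Associativity, identities, the ring $\Omega$, the enrichment, and the multiplicative maps in (d) and (e) are immediate from it. Four short lemmas prove the rest.

The proof uses transversality, general position, basic facts about modules over orthogonal ring spectra [MMSS], and the fact that $Sp_{2n}\to Sp_{2n+2k}$ is $2n$-connected. Here $Sp_{2n}=Sp(2n,\mathbb R)\simeq U(n)$. No result of [K] is assumed.

**Borrowed ideas.** That symplectic reductions always compose is classical; see [W]. Encoding correspondences by normal data has precedents in Voevodsky's framed correspondences and in the topological correspondences of Connes–Skandalis and Emerson–Meyer [EM]. The map $\kappa$ adapts Atiyah's duality map [At]. The idea of deducing duality from the identity morphism is Kitchloo's.

## 2. The category

We work with compactly generated spaces and suppress canonical reorderings of direct summands. An orthogonal spectrum consists of based spaces $E(A)$, natural in the Euclidean space $A$, with associative and unital maps $S^A\wedge E(B)\to E(A\oplus B)$. Write $E_n=E(\mathbb R^n)$.

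For a real vector space $\nu$, let $\nu_{\mathbb C}=\nu\oplus\nu^*$ with its standard symplectic form. An inner product identifies it with $\nu\otimes\mathbb C$. A Lagrangian embedding $\nu\to V$ extends to a symplectic isomorphism $\nu_{\mathbb C}\to V$. The extensions correspond to Lagrangian complements, so they form a contractible space.

For a symplectic vector space $V$ and a symplectic manifold $N$, let $R(V,N)$ consist of a base point $\infty$ and the quadruples
$$(y,\nu,\phi,v),\qquad y\in N,\quad \phi:T_yN\oplus\nu_{\mathbb C}\xrightarrow{\ \cong\ }V\ \text{ symplectic},\quad v\in\nu,$$
taken up to linear isomorphism of $\nu$. Thus $\phi$ presents $T_yN$ as a linear reduction of $V$. We topologize $R(V,N)$ as the Thom space of the bundle $\nu$ over
$$\operatorname{Iso}(TN\oplus\mathbb C^d,V)/GL_d(\mathbb R),\qquad 2d=\dim V-\dim N .$$
It is a point if $d<0$.

**Definition.** Let $\widehat{\mathcal S}(M,N)(A)$ be the space of continuous sections
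$$M\ni x\longmapsto f(x)\in R(T_xM\oplus A_{\mathbb C},N).$$
Let $\mathcal S(M,N)(A)$ consist of the sections equal to $\infty$ outside a compact set, with the colimit topology over compact sets.

Let $f$ go from $M$ to $N$ at level $A$, and $g$ from $N$ to $P$ at level $B$. If $f(x)=(y,\nu,\phi,v)$ and $g(y)=(z,\mu,\psi,w)$, put
$$\boxed{(g\circ f)(x)=\bigl(z,\ \mu\oplus\nu,\ \phi\psi,\ (w,v)\bigr).}\tag{1}$$
Here $\phi\psi$ is the composite
$$T_zP\oplus\mu_{\mathbb C}\oplus\nu_{\mathbb C}\xrightarrow{\ \psi\ }T_yN\oplus B_{\mathbb C}\oplus\nu_{\mathbb C}\xrightarrow{\ \phi\ }T_xM\oplus B_{\mathbb C}\oplus A_{\mathbb C}.$$
Define external products, and identities at level $0$, by
$$(f\times f')(x,x')=\bigl((y,y'),\nu\oplus\nu',\phi\oplus\phi',(v,v')\bigr),\qquad 1_M(x)=(x,0,1,0).$$
If either input is $\infty$, so is the output. In local trivializations, these formulas are vector bundle maps that are bijective on fibres, so they are continuous on Thom spaces.

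Both $\circ$ and $\times$ are associative and unital, $\times$ is symmetric, and the two satisfy the interchange law. Each of these identities is the corresponding identity for composition and direct sum of linear maps.

Multiplication by $S^A\to\mathcal S(*,*)(A)$, $a\mapsto(*,A,1,a)$, makes all these objects orthogonal spectra. The same identities now say that $\mathcal S(*,*)$ is a commutative ring spectrum and that $\circ$ and $\times$ are bilinear over it.

The support of $g\circ f$ lies in that of $f$. Hence $\mathcal S$ is closed under composition. It contains $1_M$ when $M$ is compact. This completes the construction.

**Morphisms from a point.** The space $\mathcal S(*,X)_n$ is $R(\mathbb C^n,X)$. Since $GL_d(\mathbb R)$ acts freely and properly, the base of this Thom space is the homotopy fibre of
$$X\times BO(d)\to BU(n),\qquad (y,\nu)\mapsto T_yX\oplus\nu_{\mathbb C}.$$
Put $\zeta=\mathbb R^n-\nu$. As $n\to\infty$, the base becomes the space of triples $(y,\ \zeta,\ \zeta_{\mathbb C}\cong T_yX)$, which is $\mathcal G(X)$. So $\mathcal S(*,X)$ is the Thom spectrum of $\nu-\mathbb R^n=-\zeta$, and $\times$ is induced by Whitney sum. From now on our models are
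$$\Omega(X)=\mathcal S(*,X),\qquad\Omega=\mathcal S(*,*).$$

## 3. Comparison with Kitchloo's composition

For the comparison only, choose on each $M$ a compatible almost complex structure $J$, a unitary connection, and a smooth function $r>0$ smaller than the injectivity radius. Put
$$u(x,x')=\frac{w}{\sqrt{r(x')^2-|w|^2}}\in T_{x'}M\qquad\text{if }x=\exp_{x'}(-w),\ |w|<r(x'),$$
and $u=\infty$ otherwise. This is the collapse onto a tube around the diagonal. To first order it is a positive multiple of $x'-x$.

For $V=T_{x'}M$, let $\lambda:V_{\mathbb C}\to V\oplus\overline V$ be the unitary extension of the antidiagonal $w\mapsto(-w,w)/\sqrt2$. For $(x,x')$ in the tube, identify $V$ with $T_xM$ by parallel transport along the short geodesic. Then
$$\epsilon_M(x,x')=(*,V,\lambda,u(x,x'))$$
defines an element $\epsilon_M\in\widehat{\mathcal S}(M\times\overline M,*)_0$. It is continuous because $u\to\infty$ at the boundary of the tube, while the other entries extend to the closed tube.

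For $a$ in $\Omega(\overline M\times N)$ and $b$ in $\Omega(\overline N\times P)$, define
$$\kappa(a)=(\epsilon_M\times1_N)\circ(1_M\times a),\qquad b*a=(1_{\overline M}\times\epsilon_N\times1_P)\circ(a\times b).$$
Explicitly, if $a=((x',y),\nu,\phi,v)$, then
$$\kappa(a)(x)=\bigl(y,\ V\oplus\nu,\ (1_V\oplus\phi)\lambda,\ (u(x,x'),v)\bigr).\tag{2}$$
This section is supported in a compact ball about $x'$, locally uniformly in $x'$. So $\kappa$ is a map of $\Omega$-modules $\Omega(\overline M\times N)\to\mathcal S(M,N)$.

The operation $*$ is Kitchloo's composition. Indeed, $\epsilon_N$ collapses onto the tube, adds $TN$ to $\nu$ (that is, subtracts it from $\zeta$), and forgets the point of $N$. Our antidiagonal is homotopic to his diagonal through the Lagrangian embeddings $w\mapsto(e^{tJ}w,w)$.

By the interchange law,
$$\kappa(b)\circ\kappa(a)=(\epsilon_M\times\epsilon_N\times1_P)\circ(1_M\times a\times b)=\kappa(b*a).\tag{3}$$

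**Cycles.** By the Pontryagin–Thom construction, $\pi_{n+k}\bigl(\mathcal S(M,N)_n\bigr)$ is the bordism group of the following *cycles*: a closed submanifold $L\subset M\times\mathbb R^{n+k}$ with normal bundle $\nu$, a map $L\to N$, and an isomorphism of symplectic bundles over $L$
$$\phi:TN\oplus\nu_{\mathbb C}\to TM\oplus\mathbb C^n .$$
Thom's proof [T] applies to sections without change. In one direction, perturb only the vector $v$ to be transverse to zero, and take its zero set. In the other, extend the data over a tubular neighbourhood of $L$ by homotopy lifting, and let $v$ be the normal coordinate. Note that $\dim L=k+\frac12(\dim M+\dim N)$ does not depend on $n$.

**Lemma 1.** *The map $\kappa$ is an isomorphism on homotopy groups.*

*Proof.* A cycle for the source consists of $L\subset\mathbb R^{n+k}$, a map $(p,q):L\to M\times N$, which we may take smooth, and an isomorphism
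$$\phi:E=\overline{TM}\oplus TN\oplus\nu_{\mathbb C}\to\mathbb C^n .$$
By (2), $\kappa$ sends it to the graph of $p$ in $M\times\mathbb R^{n+k}$. The graph has normal bundle $TM\oplus\nu$. After the identification $\lambda$, its isomorphism is
$$1\oplus\phi:TM\oplus E\to TM\oplus\mathbb C^n .$$

Now take any cycle for the target, with $n$ large. After a small isotopy, its projection to $\mathbb R^{n+k}$ is an embedding, so it is a graph. Its isomorphism $TM\oplus E\to TM\oplus\mathbb C^n$ can be deformed to the form $1\oplus\phi$, because $Sp_{2n}\to Sp_{2n+\dim M}$ is $2n$-connected. So $\kappa$ is surjective. The same two steps, applied to a bordism relative to its boundary, prove injectivity. ∎

## 4. Products and duality

**Lemma 2.** *The product $\Omega(X)\wedge_\Omega\Omega(U)\to\Omega(X\times U)$ is an equivalence for all symplectic $X$ and $U$.*

*Proof.* First let $U$ be contractible, of dimension $2k$. A symplectic frame at one point gives an element $e\in\Omega(U)_k$ with $\nu=0$. The map
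$$-\times e:\Omega(X)_n\to\Omega(X\times U)_{n+k}$$
is a map of Thom spaces of bundles of the same rank $d=n-\frac12\dim X$. Over a point of $X$, the map of bases is
$$Sp_{2n}/GL_d(\mathbb R)\to U\times Sp_{2n+2k}/GL_d(\mathbb R),$$
which is $2n$-connected. So the map of Thom spaces is $(2n+d)$-connected, and $-\times e:\Sigma^{-k}\Omega(X)\to\Omega(X\times U)$ is an equivalence. The case $X=*$ says that $\Omega(U)$ is the free $\Omega$-module on $e$. The lemma follows for this $U$.

As functors of open subsets of $U$, both sides take unions of two sets to homotopy pushouts, and increasing unions to homotopy colimits. Induction over a countable good cover finishes the proof. ∎

Lemmas 1 and 2, with (3), prove **(a)**.

**Proof of (b).** Put $F=\mathcal S(*,M)$ and $F'=\mathcal S(M,*)$. Composition through the point,
$$c_N:\mathcal S(*,N)\wedge_\Omega F'\to\mathcal S(M,N),$$
corresponds under $\kappa$ to the external product. So it is an equivalence by (a).

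Let $\eta=c_M^{-1}(1_M):\Omega\to F\wedge_\Omega F'$, and let $\mathrm{ev}:F'\wedge_\Omega F\to\Omega$ be composition. By associativity, the composites $(1\wedge\mathrm{ev})(\eta\wedge1)$ and $(\mathrm{ev}\wedge1)(1\wedge\eta)$ are the maps $f\mapsto1_M\circ f$ and $g\mapsto g\circ1_M$. Both are identities, so $F'$ is dual to $F$. Therefore
$$\mathcal S(*,N)\wedge_\Omega F'\to\operatorname{Hom}_\Omega(F,\mathcal S(*,N))$$
is an equivalence.

By associativity again, this map is $c_N$ followed by the action map $\mathcal S(M,N)\to\operatorname{Hom}_\Omega(F,\mathcal S(*,N))$. So the action map is an equivalence. It comes from the strict functor $\mathcal S(*,-)$, so it respects composition coherently. ∎

## 5. Lagrangians

Let $L\to X$ be a Lagrangian immersion. Embed $L$ in $\mathbb R^n$ with normal bundle $\nu$. The differential extends to $TL_{\mathbb C}\cong TX$, and so gives
$$TX\oplus\nu_{\mathbb C}\cong TL_{\mathbb C}\oplus\nu_{\mathbb C}=\mathbb C^n.\tag{4}$$
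This defines a map from the Thom space $L^\nu$ to $\Omega(X)_n$, that is, a map $L^{-TL}\to\Omega(X)$. For closed $L$, it also makes $L$ a cycle, whose class is $[L]$.

**Lemma 3.** *In the situation of (c), $[L_2]*[L_1]=[L_1\times_NL_2]$.*

*Proof.* Put $Y=L_1\times L_2$ and $L=L_1\times_NL_2$. The class $[L_2]*[L_1]$ is represented by the zero set of $u$ in $Y$. This set is $L$, cut out transversely. It remains to compare the two bundle isomorphisms on $L$.

Over $L$, write
$$T(\overline M\times N\times\overline N\times P)=E\oplus D\oplus D',$$
where $E=T(\overline M\times P)$, and $D,D'$ are the diagonal and antidiagonal. By transversality, $TY\to D'$ is onto with kernel $TL$. Split it, so that $TY=TL\oplus D'$. The differential of the immersion of $Y$ then has the form
$$\iota(k,w)=\bigl(\alpha(k,w),\ \beta(k,w),\ w\bigr).$$
Put
$$\iota_t(k,w)=\bigl(\alpha(k,tw),\ t\beta(k,tw),\ w\bigr),\qquad 0\le t\le1 .$$
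For $t>0$ this is a Lagrangian embedding, because $(e,d,d')\mapsto(e,td,d'/t)$ is symplectic.

The limit $\iota_0$ is isotropic, and it is also injective. Indeed, if $\alpha(k,0)=0$, then $\iota(k,0)\in D$ is symplectically orthogonal to both $\iota(TY)$ and $E\oplus D$. These span the whole space, so $k=0$.

Thus $\iota$ is homotopic, through Lagrangian embeddings, to the sum of the differential $TL\to E$ and the inclusion of $D'$. The latter extends to $\lambda$, up to a positive rescaling of $D'$. Our cycle carries the isomorphism (4) for $Y$, precomposed with $\lambda$. After the homotopy, $\lambda$ cancels against its inverse, leaving (4) for $L$. ∎

With (3), this proves **(c)**. For longer strings, use the same proof with $Y$ the product of all the Lagrangians and $N$ the product of the intermediate manifolds.

For (d), let $C(M)(A)$ be the space of maps $M\to S^A$ equal to $\infty$ outside a compact set. Under the pointwise product, $C(M)$ is a commutative ring spectrum, unital if $M$ is compact. By (1), the map
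$$\delta:C(M)\to\mathcal S(M,M),\qquad\delta(h)(x)=(x,A,1,h(x)),$$
is strictly multiplicative. For compact $M$ it sends the unit to $1_M$.

Embed $M$ in $\mathbb R^n$ with normal bundle $\nu$. Atiyah's map
$$s:M^\nu\to C(M)_n,\qquad s(x',v)(x)=u(x,x')+v,$$
gives an equivalence $M^{-TM}\simeq C(M)$. This follows from the proof of Lemma 1, with normal framings in place of $\phi$. So $C(M)$ is the usual ring model of $M^{-TM}$; compare [At, C]. Let $\Delta:M^\nu\to\Omega(\overline M\times M)_n$ be the map that (4) assigns to the diagonal.

**Lemma 4.** *The maps $\kappa\Delta$ and $\delta s$ are homotopic.*

*Proof.* Let $V=T_{x'}M$. We may define $\Delta$ using the unitary extension $\lambda':V_{\mathbb C}\to\overline V\oplus V$ of $w\mapsto(w,w)/\sqrt2$. Then $\lambda\lambda'^{-1}(b,w)=(-w,b)$, since both sides are complex linear and agree on the diagonal. By (2),
$$\kappa\Delta(x',v)(x)=(x',\mathbb R^n,\chi,u+v),\qquad \delta s(x',v)(x)=(x,\mathbb R^n,1,u+v).$$
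Here $\chi$ is the identity on $\nu_{\mathbb C}$. On $V\oplus V_{\mathbb C}$, identified by $\lambda$ with $V\oplus V\oplus\overline V$, it is
$$(w,a,b)\mapsto(a,-w,b),$$
followed by parallel transport of the first summand to $x$.

Rotate the two copies of $V$ back through a right angle. Then slide the first entry of the quadruple along the geodesic from $x'$ to $x$, using parallel transport from the moving point to $x$. Both deformations extend to the closed tube and leave $u+v$ unchanged, so they are continuous at $\infty$. ∎

Now let $M$ be compact. Precompose $s$ with the collapse $S^n\to M^\nu$, and take the adjoint $M\times S^n\to S^n$. Its zero set is $\{(x,z):z=x\}$. Along this set, its derivative is that of $z-x$, up to positive factors on $TM$ and $\nu$. So it is homotopic to $(x,z)\mapsto z-x$, and hence to the unit $(x,z)\mapsto z$. Lemma 4 gives $\kappa[\Delta]=[1_M]$, which proves **(d)**.

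**Proof of (e).** For a symplectomorphism $\varphi$, put
$$\varphi_*(x)=\bigl(\varphi(x),0,(d\varphi_x)^{-1},0\bigr).$$
By (1) and the chain rule, this is a continuous monoid homomorphism $\mathrm{Symp}(M)\to\mathcal S(M,M)_0$. It therefore induces $B\mathrm{Symp}(M)\to BGL_1\mathcal S(M,M)$.

The graph of $\varphi$ is represented by $(1\times\varphi_*)\circ[\Delta]$, which $\kappa$ sends to $\varphi_*\circ\kappa[\Delta]$. The homotopy $\kappa[\Delta]\simeq1_M$ identifies this with $\varphi_*$, for all $\varphi$ at once. ∎

For noncompact $M$, the elements $\varphi_*\in\widehat{\mathcal S}(M,M)_0$ still act on $\Omega(M)$. This gives the map $B\mathrm{Symp}(M)\to B\mathrm{Aut}_\Omega\Omega(M)$ of [K, §5].

## 6. The oriented and metaplectic variants

These variants replace $BO\to BU$ by $BSO\to BU$ and by $B\mathrm{Spin}\to B\widetilde U$. Here $\widetilde U(n)$ is the double cover of $U(n)$ inside the metaplectic group $Mp_{2n}$. In the second case, manifolds and symplectomorphisms carry metaplectic lifts. We obtain both variants by changing the structure group.

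Write $GL_n=GL_n(\mathbb R)$.

- In the oriented case, put $H_n=GL_n^+$ and $K_n=Sp_{2n}$.
- In the metaplectic case, let $H_n$ be the spin double cover of $GL_n^+$, and put $K_n=Mp_{2n}\times EH_n$. Here $EH_n=\bigl|[q]\mapsto H_n^{q+1}\bigr|$ is the standard contractible group containing $H_n$.

There is an embedding $i:H_n\to K_n$, which in the second case uses the unique lift $GL_n^+\to Mp_{2n}$. The group $GL_n$ acts compatibly on $H_n$ and $K_n$ by conjugation. The image $\bar h\in GL_n$ of $h\in H_n$ acts on $K_n$ as conjugation by $i(h)$. Hence
$$G_n=(K_n\rtimes GL_n)\big/\{(i(h)^{-1},\bar h):h\in H_n\}\quad(n\ge1),\qquad G_0=1,$$
is a group, with homomorphisms $GL_n\to G_n\to Sp_{2n}$. In the oriented case it is simply $Sp_{2n}\times\{\pm1\}$, and $GL_n$ maps to the second factor by the sign of the determinant.

Block sums $G_m\times G_n\to G_{m+n}$ are associative. They are commutative up to conjugation by the block permutation in $GL_{m+n}$. So vector spaces with $G$-structure, meaning a $G_n$-torsor lifting the symplectic frames, have a symmetric monoidal direct sum. The functor $\nu\mapsto\nu_{\mathbb C}$ respects it. Tangent bundles have $G$-structures through $K_n$.

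The construction of §2 used nothing more. We repeat it with all isomorphisms $\phi$ taken to be $G$-isomorphisms. Four points need checking.

1. *The spectra are the right ones.* For $d\ge1$ we have $G_n/GL_d=K_n/H_d$. So the base of $R(\mathbb C^n,X)$ is now the homotopy fibre of $X\times BH_d\to BK_n$, as required.

2. *Connectivity is unchanged.* For $n\ge1$, the fibre of the bundle $G_n\to Sp_{2n}$ is two points in the oriented case and four copies of $B(\mathbb Z/2)$ in the metaplectic case. Stabilization is an equivalence on these fibres. So $G_n\to G_{n+k}$ is $2n$-connected, as Lemmas 1 and 2 require.

3. *The maps $\lambda$ and $\lambda'$ lift to $G$-isomorphisms.* In the oriented case, use the symplectic orientation of $TM$. In the metaplectic case, $TM$ is also spin, because $w_2=c_1\bmod2$. A metaplectic lift in the standard fibre is equivariant for the connected group $\widetilde U(m)$, where $2m=\dim M$, so it defines a global lift. The $EH$-component is a contractible choice.

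4. *The homotopies of §5 lift*, since $G_n\to Sp_{2n}$ is a fibration. An oriented or metaplectic Lagrangian is one with a lift of (4). In Lemma 3, the lifted homotopy gives $L$ the structure induced by $TY=TL\oplus TN$. In Lemma 4, the lifted rotation ends at a lift of the identity, that is, a map from $M$ to the fibre in point 2. This map is pulled back from the simply connected space $BU(m)$ or $B\widetilde U(m)$, so it is homotopic to a constant. We fix the universal sign convention for the diagonal so that this constant is $1$.

The theorem is now proved in all three cases. ∎

**Remark.** In the unoriented case, Theorem 9.4 of [K] adds that (b) also holds after passing to $\pi_*\Omega$-modules. This follows once $\pi_*\Omega(M)$ is known to be projective. Let $H=H\mathbb F_2$. Since $\pi_0\Omega=\mathbb F_2$, Mahowald's theorem (an $E_2$-ring in which $2=0$ receives a ring map from $H$; see [AB]) gives a ring map $H\to\Omega$. So $H_*\Omega$ is free over $\pi_*\Omega$, and $\Omega(M)$ is an $\Omega$-module retract of $H\wedge\Omega(M)$. The Stiefel–Whitney classes of $\zeta$ generate $H^*(U/O)$. As in [K], Leray–Hirsch and the Thom isomorphism then make $H_*\Omega(M)$ free over $H_*\Omega$. Projectivity follows.
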